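\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the central moment bounds for the stationary
O'Connell-Yor polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noack and Sosoe proved in \cite{NS} that, in the characteristic direction, the
$p$-th central moment of the free energy of the stationary O'Connell-Yor polymer
is $O(n^{p/3+\epsilon})$, and the $p$-th annealed moment of its first jump time
is $O(n^{2p/3+\epsilon})$. Landon and Sosoe later obtained estimates without the
$\epsilon$ by way of exit point bounds.

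We give a short proof of both moment bounds with $\epsilon=0$. The free energy
and the first jump time are controlled, in almost every environment, by one
random variable, whose size is read off from the identity of Rains and
Emrah-Janjigian-Sepp\"al\"ainen. The only fact about the model that we quote is
the Burke property of O'Connell and Yor.
\end{abstract}

\section{Introduction}
The subject of this note is the stationary semi-discrete polymer of O'Connell
and Yor \cite{OY}. Its environment consists of independent two-sided standard
Brownian motions $B_0,B_1,\ldots$, all vanishing at the origin. Given $n\ge1$
and $t>0$, a polymer path is described by its jump times, which form a point of
\[
\Delta_{n,t}=\{(s_0,\ldots,s_{n-1}):-\infty<s_0<\cdots<s_{n-1}<t\}.
\]
With $s_n:=t$ and a parameter $\theta>0$, the energy and the partition function
are\footnote{This is the standard definition, as in \cite{SV,LNS}. The preprint
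version of \cite{NS} has a misprint in the sign of $B_1(s_0)$.}
\[
\mathcal{E}^\theta_{n,t}(s)=\theta s_0-B_0(s_0)
 +\sum_{j=1}^n\big(B_j(s_j)-B_j(s_{j-1})\big),
\qquad
Z^\theta_{n,t}=\int_{\Delta_{n,t}}e^{\mathcal{E}^\theta_{n,t}(s)}\,\dd s.
\]
We use the following form of the Burke property. It is the starting point of
\cite{SV} and \cite{NS} as well.

\begin{proposition}[\cite{OY}; see also {\cite[Section 3]{SV}}]\label{prop: burke}
Let $n\ge1$ and $t,\theta>0$. Then $0<Z^\theta_{n,t}<\infty$ almost surely, and
\begin{equation}\label{eqn: burke}
\log Z^\theta_{n,t}+B_0(t)-\theta t\ \overset{d}{=}\ -\sum_{j=1}^n\log X_j,
\end{equation}
where $X_1,\ldots,X_n$ are independent, each with density
$x^{\theta-1}e^{-x}/\Gamma(\theta)$ on $(0,\infty)$.
\end{proposition}

For $t$ of order $n$, \eqref{eqn: burke} and the triangle inequality bound the
fluctuations of the free energy $\log Z^\theta_{n,t}$ only by $n^{1/2}$.
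Sepp\"al\"ainen and Valk\'o \cite{SV} proved that in the characteristic
direction \eqref{eqn: char} its variance is of order $n^{2/3}$, and that $s_0$
lives on the scale $n^{2/3}$. Noack and Sosoe \cite[Theorem 1]{NS} extended the
upper bounds to all moments, at the price of a factor $n^\epsilon$. Their proof
combines exact formulas for cumulants, a truncation in time, and an iteration in
which estimates for $s_0$ and for the free energy improve one another.

The shortest earlier route that we know of is that of Landon and Sosoe
\cite{LS1,LS2}, who also observed that it removes the factor $n^\epsilon$. It
rests on an exponential identity for a model with two boundary parameters. Rains
\cite{R} discovered this identity in last passage percolation. Emrah, Janjigian
and Sepp\"al\"ainen \cite{EJS} proved it by a change of measure and showed how
to draw tail bounds from it, and Emrah, Georgiou and Ortmann \cite{EGO} used it
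to bound central moments of passage times. The version for the present model is
in Landon, Noack and Sosoe \cite{LNS}.

Once the identity is available, the argument of Landon and Sosoe has three
stages. Monotonicity of the polymer measure in the boundary parameters is used
to show that, away from the characteristic direction, $s_0$ is unlikely to have
the wrong sign. Translation invariance, together with a new choice of parameter
for each translation, turns this into a tail bound for $s_0$, the \emph{exit
point bound} (see \cite[Section 3.1]{LS2}). The exit point bound is then used to
estimate the tails of the stationary free energy in the moderate deviation
range.

We use the same identity but none of these stages. We tilt the polymer measure
by $e^{h|s_0|}$. The identity gives a negative moment of the tilted partition
function exactly, and it bounds a positive moment once the paths are separated
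according to the sign of $s_0$. By the Cauchy-Schwarz inequality, bounds at the
two tilts $h/2$ and $h$ then trap the untilted partition function from both
sides. In particular, the lower tail of the free energy requires no prior
information on $s_0$, and the bound on $s_0$ follows in one more line.

Two of the devices involved are familiar. Separating paths by the side of the
boundary they use is standard in last passage percolation \cite{EJS,EGO}.
Controlling $s_0$ by a ratio of partition functions is done in \cite{SV} and,
through convexity in $\theta$, in \cite[Section 4]{NS}. The step we have not
found in earlier work is the extrapolation from two symmetric tilts to the
stationary model, which takes the place of the exit point bound.

\subsection{Main Results}
Write $\mathbb{P}$ and $\E$ for probability and expectation over the
environment, and $\ov{X}=X-\E[X]$. The quenched and annealed expectations of a
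measurable function $f\ge0$ on $\Delta_{n,t}$ are
\[
E^\theta_{n,t}[f]=\frac{1}{Z^\theta_{n,t}}\int_{\Delta_{n,t}}
 f(s)\,e^{\mathcal{E}^\theta_{n,t}(s)}\,\dd s,
\qquad
\E^\theta_{n,t}[f]=\E\big[E^\theta_{n,t}[f]\big],
\]
and $\mathbb{P}^\theta_{n,t}$ is the annealed probability. Let
$\psi_k=(\log\Gamma)^{(k+1)}$ be the polygamma functions.

The first statement is \cite[Theorem 1]{NS}, strengthened to $\epsilon=0$.

\begin{theorem}\label{thm: moments}
Let $\theta>0$, $A\ge0$ and $p\in(0,\infty)$. There is a constant
$C=C(\theta,A,p)$ such that, whenever $n\ge1$ and $t>0$ satisfy
\begin{equation}\label{eqn: char}
|t-n\psi_1(\theta)|\le An^{2/3},
\end{equation}
we have
\[
\E\big[|\ov{\log Z^\theta_{n,t}}|^p\big]\le Cn^{p/3}
\qquad\text{and}\qquad
\E^\theta_{n,t}\big[|s_0|^p\big]\le Cn^{2p/3}.
\]
\end{theorem}

It follows at once from an explicit bound on exponential moments, which holds in
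every direction and for every $n$.

\begin{theorem}\label{thm: exp}
Let $n\ge1$, $t,\theta>0$ and $0<h\le h_0:=\min\{1,\theta/4\}$. Set
\begin{equation}\label{eqn: K}
K=\exp\Big(2|t-n\psi_1(\theta)|\,h^2+2n|\psi_2(\theta/2)|\,h^3\Big).
\end{equation}
Then
\[
\E\Big[\exp\Big(\frac h3\,|\ov{\log Z^\theta_{n,t}}|\Big)\Big]\le 3K
\qquad\text{and}\qquad
\E^\theta_{n,t}\Big[\exp\Big(\frac{h^2}{4}\,|s_0|\Big)\Big]\le 3K.
\]
\end{theorem}

\subsection{Outline of paper}
Section \ref{sec: prelim} records the mean of the free energy and its Taylor
expansion. Section \ref{sec: identity} reproduces the known proof of the
exponential identity. The new argument is in Section \ref{sec: exp}, where we
prove Theorem \ref{thm: exp}. In Section \ref{sec: moments} we choose $h$ to
obtain Theorem \ref{thm: moments}, and note that other choices recover the
stationary tail upper bounds of \cite{LS1,LS2}.

\section{Preliminaries and notation}\label{sec: prelim}
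From now on $n$ and $t$ are fixed. We write $x^\pm=\max\{\pm x,0\}$ and
\[
m(u)=ut-n\psi_0(u),\qquad u>0.
\]
A gamma random variable $X$ with parameter $u$ satisfies
\begin{equation}\label{eqn: gamma}
\E[X^{-\lambda}]=\frac{\Gamma(u-\lambda)}{\Gamma(u)}\quad\text{for }\lambda<u,
\qquad \E[\log X]=\psi_0(u).
\end{equation}
Hence $\E[\log Z^\theta_{n,t}]=m(\theta)$, by \eqref{eqn: burke}. Since
$|\psi_2(x)|=2\sum_{k\ge0}(x+k)^{-3}$ is decreasing on $(0,\infty)$, Taylor's
theorem gives
\begin{equation}\label{eqn: taylor}
|m(\theta+u)-m(\theta)|\le|t-n\psi_1(\theta)|\,|u|
 +\frac n2|\psi_2(\theta/2)|\,u^2
\qquad\text{for }|u|\le\theta/2.
\end{equation}

\section{The exponential identity}\label{sec: identity}
For $a,b>0$, let $Z(a,b)$ be the partition function with boundary drift $a$ on
the negative half-line and $b$ on the positive half-line:
\[
Z(a,b)=\int_{\Delta_{n,t}}\exp\Big(-as_0^-+bs_0^+-B_0(s_0)
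 +\sum_{j=1}^n\big(B_j(s_j)-B_j(s_{j-1})\big)\Big)\,\dd s.
\]
Thus $Z(a,a)=Z^a_{n,t}$. Because $0\le s_0^+\le t$, the quantities $Z(a,b)$ and
$Z(a,a)$ are within a factor $e^{|a-b|t}$ of each other, so $Z(a,b)$ is almost
surely positive and finite.

The next lemma is the Rains-EJS identity for this model
\cite[Proposition 6.1]{LNS}. Its proof is the change of measure of
\cite{EJS,LNS}.

\begin{lemma}\label{lem: identity}
For all $a,b>0$,
\[
\E\big[Z(a,b)^{a-b}\big]=\exp\Big(\int_b^a m(u)\,\dd u\Big).
\]
\end{lemma}

\begin{proof}
Put $\lambda=a-b$. Since $-as_0^-+bs_0^+=as_0-\lambda s_0^+$ and $s_0<t$,
replacing the path $B_0(r)$ by $B_0(r)+\lambda\min\{r^+,t\}$ turns $Z^a_{n,t}$
into $Z(a,b)$. Apply the Cameron-Martin theorem to this shift, and then
\eqref{eqn: burke} and \eqref{eqn: gamma} with parameter $a$:
\[
\E\big[Z(a,b)^\lambda\big]
=\E\big[e^{\lambda B_0(t)-\lambda^2t/2}\,(Z^a_{n,t})^\lambda\big]
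=e^{\lambda at-\lambda^2t/2}\Big(\frac{\Gamma(b)}{\Gamma(a)}\Big)^n.
\]
The logarithm of the right side is
$\frac t2(a^2-b^2)-n\log\Gamma(a)+n\log\Gamma(b)=\int_b^a m(u)\,\dd u$.
\end{proof}

\section{Exponential moments: Proof of Theorem \ref{thm: exp}}\label{sec: exp}
Abbreviate $F=\ov{\log Z^\theta_{n,t}}$ and $E=E^\theta_{n,t}$. For
$a,b\in[-2h,2h]$, define
\[
W(a,b):=e^{-m(\theta)}Z(\theta+a,\theta+b)
 =e^F\,E\big[e^{-as_0^-+bs_0^+}\big].
\]
As $2h\le\theta/2$, Lemma \ref{lem: identity} and \eqref{eqn: taylor} show that
\begin{equation}\label{eqn: W}
\E\big[W(a,b)^{a-b}\big]
=\exp\Big(\int_b^a\big(m(\theta+u)-m(\theta)\big)\,\dd u\Big)\le K
\qquad\text{if }|a-b|=h.
\end{equation}
The two tilted partition functions, and the random variable that will control
both $F$ and $s_0$, are
\[
U:=e^F E\big[e^{h|s_0|}\big],\qquad
V:=e^F E\big[e^{h|s_0|/2}\big],\qquad
M:=\max\{U,1/V\}.
\]
Note that $U=W(-h,h)$ and $V=W(-h/2,h/2)$, so $0<V\le U<\infty$ and $M\ge1$
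almost surely.

\begin{lemma}\label{lem: M}
We have $\E[M^h]\le3K$. Moreover, almost surely,
\begin{equation}\label{eqn: pointwise}
e^{|F|}\le M^3\qquad\text{and}\qquad E\big[e^{h|s_0|}\big]\le M^4.
\end{equation}
\end{lemma}

\begin{proof}
The weight $e^{h|s_0|}$ coincides with $e^{hs_0^--2hs_0^+}$ when $s_0\le0$, and
with $e^{-2hs_0^-+hs_0^+}$ when $s_0\ge0$. Therefore $U\le W(-h,-2h)+W(2h,h)$.
Since $h\le1$, the function $x\mapsto x^h$ is subadditive, and so
\[
M^h\le W(-h,-2h)^h+W(2h,h)^h+W(-h/2,h/2)^{-h}.
\]
Each term on the right is of the form $W(a,b)^{a-b}$ with $|a-b|=h$. By
\eqref{eqn: W}, $\E[M^h]\le3K$.

The Cauchy-Schwarz inequality for $E$ gives $V^2\le e^FU$. Consequently
\[
e^F\le U\le M,\qquad
e^{-F}\le\frac{U}{V^2}\le M^3,\qquad
E\big[e^{h|s_0|}\big]=Ue^{-F}\le M^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: exp}]
By \eqref{eqn: pointwise}, and Jensen's inequality for the concave function
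$x\mapsto x^{h/4}$,
\[
e^{h|F|/3}\le M^h
\qquad\text{and}\qquad
E\big[e^{h^2|s_0|/4}\big]\le E\big[e^{h|s_0|}\big]^{h/4}\le M^h.
\]
Take expectations and use $\E[M^h]\le3K$.
\end{proof}

\section{Moments of all orders: Proof of Theorem \ref{thm: moments}}
\label{sec: moments}

\begin{proof}[Proof of Theorem \ref{thm: moments}]
Apply Theorem \ref{thm: exp} with $h=h_0n^{-1/3}$. By \eqref{eqn: char} and
$h_0\le1$, we have $K\le e^L$, where
\[
L:=2A+2|\psi_2(\theta/2)|.
\]
For $x\ge0$ and $p>0$, the inequality $x/p\le e^{x/p}$ gives $x^p\le p^pe^x$.
Taking $x=h|F|/3$ and $x=h^2|s_0|/4$, we conclude that
\[
\E\big[|F|^p\big]\le3e^L\Big(\frac{3p}{h_0}\Big)^p n^{p/3},
\qquad
\E^\theta_{n,t}\big[|s_0|^p\big]\le3e^L\Big(\frac{4p}{h_0^2}\Big)^p n^{2p/3}.
\qedhere
\]
\end{proof}

\subsection{Application: Landon and Sosoe's tail bounds}
The following estimates are not needed for Theorem \ref{thm: moments}. They are
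due to Landon and Sosoe (see \cite{LS1} and \cite[Sections 2.1 and 3.1]{LS2}),
and we include them to show that the shorter argument retains their exponents.

\begin{corollary}
Assume \eqref{eqn: char}. There is a constant $c=c(\theta,A)>0$ such that
\begin{align*}
\mathbb{P}\big(|\ov{\log Z^\theta_{n,t}}|\ge xn^{1/3}\big)
 &\le3e^{2A}e^{-cx^{3/2}}&&\text{for }0<x\le n^{2/3},\\
\mathbb{P}^\theta_{n,t}\big(|s_0|\ge xn^{2/3}\big)
 &\le3e^{2A}e^{-cx^{3}}&&\text{for }0<x\le n^{1/3}.
\end{align*}
\end{corollary}

\begin{proof}
Take $h=yn^{-1/3}$ in Theorem \ref{thm: exp}, where $0<y\le h_0n^{1/3}$. Since
$y^2\le1+y^3$, \eqref{eqn: K} gives $K\le e^{2A+Ly^3}$. By Markov's inequality,
the two probabilities are at most
\[
3e^{2A}\exp(Ly^3-xy/3)\qquad\text{and}\qquad3e^{2A}\exp(Ly^3-xy^2/4),
\]
respectively. Let $\delta=\min\{h_0,1/(8L)\}$, and choose $y=\delta\sqrt{x}$ in
the first bound and $y=\delta x$ in the second. Both choices are admissible in
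the stated ranges of $x$, and they give the claim with $c=\delta^2/8$.
\end{proof}

\end{document}
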